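\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{axiom}[theorem]{Axiom}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\res}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Exp}{Exp}
\renewcommand{\tilde}{\widetilde}

\begin{document}

\title{The Multiple Dirichlet Series of Type $\tilde{A}$: A Short Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Whitehead proved that four axioms single out a quadratic multiple Dirichlet series of type $\tilde{A}_n$ over $\F_q(t)$, and that it continues meromorphically to $|x_0\cdots x_n|<q^{-(n+1)/2}$ with an affine Weyl group of functional equations. We give a short proof for all $n\geq 2$. Its only arithmetic inputs are quadratic reciprocity and the functional equation of quadratic Dirichlet L-functions. It uses no Weyl group averaging, no enumeration of partitions, and no geometry.
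\end{abstract}

\section{Introduction}

Our subject is the multiple Dirichlet series whose heuristic form is
\begin{equation}
Z(x_0,\ldots,x_n)=\sum_{f_0,\ldots,f_n\in\F_q[t]\text{ monic}}\res{f_0}{f_1}\res{f_1}{f_2}\cdots\res{f_n}{f_0}x_0^{\deg f_0}\cdots x_n^{\deg f_n}.
\end{equation}
The quadratic symbols follow the edges of a cycle on $n+1\geq3$ nodes, the Dynkin diagram of $\tilde{A}_n$. When $f_0\cdots f_n$ is not squarefree, their product has to be replaced by a suitable weight. Whitehead \cite{W2} proved that exactly one choice of weights satisfies four natural axioms, and that the resulting series has the expected continuation and functional equations. We give a simpler proof of this result, which is Theorem \ref{main} below.

For finite root systems, such weights can be built from crystals \cite{BBF} or by averaging over the Weyl group \cite{CG}. Bucur and Diaconu \cite{BD} extended the averaging method to $\tilde{D}_4$, and Lee and Zhang \cite{LZ} to all symmetrizable types. Popa and Walsh \cite{PW} have recently expanded general solutions of the functional equations in terms of averages. In affine type the functional equations leave a power series in one variable undetermined. The difficulty is to choose this series and to continue it.

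The axioms that make the choice come from Diaconu and Pa\c{s}ol \cite{DP}, and were applied to affine types in \cite{W1,W2}. Sawin \cite{S} used perverse sheaves to solve a very general form of them, in which sums of Weil numbers replace polynomials in $q$. Functional equations in that setting are due to Hase-Liu \cite{HL} and to Sawin and Whitehead \cite{SW}. Diaconu, Pa\c{s}ol and Popa \cite{DPP} continued the $\tilde{D}_4$ series by finding an extra symmetry of the average. For $\tilde{A}_n$ we know of no proof of the whole theorem other than Whitehead's.

That proof deduces the functional equations from the axioms, and imports a meromorphic solution of them from the averaging method. It then computes a residue of $Z$ in two stages. The off-diagonal factors come from functional equations attached to long words in the Weyl group. The diagonal factors come from counting chains of indices by tuples of partitions, once for each parity of $n$. We make three changes.

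\begin{enumerate}
\item A Gaussian bound on coefficients reduces the functional equations to a linear system in finitely many unknowns. Hence any formal solution is meromorphic up to a factor in one variable (Section \ref{secfe}). This replaces the average.
\item One induction constructs the coefficients and proves both the axioms and the functional equations (Section \ref{secexist}). It needs no formula for the residue. Nor does it need braid relations, because uniqueness forces the different recurrences for a coefficient to agree.
\item The residue comes from iterating one identity, equation \eqref{fixed}, which has the same proof for both parities of $n$ (Section \ref{secres}). This replaces both stages of the original computation.
\end{enumerate}

Much is still owed to \cite{W2}: the coefficient recurrences, the choice of residue, its Euler product and the resulting symmetry, and the idea that the lowest power of $q$ determines the residue. Our map $T$ encodes the order in which Whitehead applies reflections, and our form $\theta$ plays the role of his parity lemma. Lemma \ref{rankone} is also in \cite{W2}, and in \cite{BD} for $\tilde{D}_4$. The uniqueness argument is that of \cite{DP,S}, and the passage from local to global functional equations is standard \cite{CG}. Recurrences for the numerator of the series appear in \cite{CFG} for finite types. Our use of an involution on Laurent polynomials follows the usual construction of Kazhdan--Lusztig polynomials \cite{KL}. Everything we use from these sources is proved here.

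The case $\tilde{A}_3$ illustrates the third change. Let $T$ be the substitution
$(x_0,x_1,x_2,x_3)\mapsto(x_3^{-1},x_3x_0x_1,x_1^{-1},x_1x_2x_3)$. A certain leading part $\bar P$ of the series satisfies
\[
\bar P=T\left(\frac{1+x_1x_3}{(1-x_1^2)(1-x_3^2)}\,\bar P\right).
\]
Iterating, and then putting $x_1=x_3=1$ and $Y=x_0x_2$, we obtain
\[
\prod_{m\geq0}(1-Y^{2m+1})^{-1}(1-x_0^2Y^{2m})^{-1}(1-x_2^2Y^{2m})^{-1}(1-Y^{2m+2})^{-2}.
\]
These are the factors of the residue that do not involve $q$. The symmetry supplies the others.

\section{Notation and Preliminaries}

Throughout, $q$ ranges over the prime powers congruent to $1$ modulo $4$. Elements of $\F_q[t]$ are taken monic, $p$ and $p'$ denote irreducible ones, and $|p|=q^{\deg p}$. Quadratic reciprocity reads $\res{f}{g}=\res{g}{f}$. For squarefree $g$ put $L(x,\chi_g)=\prod_p\bigl(1-\res{p}{g}x^{\deg p}\bigr)^{-1}$. For $g=1$ this is
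\begin{equation}\label{zeta}
\prod_p(1-x^{\deg p})^{-1}=(1-qx)^{-1}.
\end{equation}

Call a polynomial $P$ \emph{palindromic of degree $d$} if $P(x)=x^dP(1/x)$; its coefficient of $x^d$ may vanish. Let $v=\sqrt q$ and $g\neq1$. The functional equation \cite{R} says that $L(x/v,\chi_g)$ is palindromic of degree $\deg g-1$ if $\deg g$ is odd, and is $1-x/v$ times a palindromic polynomial of degree $\deg g-2$ if $\deg g$ is even. Let $V_m$ be the space of series
\[
P(x)\quad(m\text{ odd}),\qquad\frac{P(x)}{1-vx}\quad(m\text{ even}),
\]
with $P$ palindromic of degree $2\lfloor m/2\rfloor$. Since $(1-vx)(1-x/v)$ is palindromic, we have in all cases, including $g=1$,
\begin{equation}\label{Lfe}
L(x/v,\chi_g)\in V_{\deg g}.
\end{equation}

Let $I=\{0,\ldots,n\}$, with indices read modulo $n+1$, and let $\N=\{0,1,\ldots\}$. The lattice $\Z^I$ has standard basis $e_i$ and is ordered coordinatewise; $b<a$ means $b\leq a$ and $b\neq a$. Write $|a|=\sum a_i$, $e_S=\sum_{i\in S}e_i$, $\delta=e_I$ and $z=x^\delta=x_0\cdots x_n$. The coefficient of $x^a$ in a power series $G$ is $G_a$, which is zero for $a\notin\N^I$. Put
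\[
m_i(a)=a_{i-1}+a_{i+1},\qquad k_i(a)=2a_i-m_i(a),\qquad d_i(a)=a_i-a_{i+1}.
\]
The reflections $s_ia=a-k_i(a)e_i$ generate the Weyl group of $\tilde{A}_n$. The reflection $s_i$ exchanges $d_{i-1}$ with $d_i$ and fixes the other $d_j$, so it preserves the seminorm
\[
\|a\|=\tfrac12\sum_j|d_j(a)|=\sum_j\max(d_j(a),0).
\]
We call $i$ a \emph{peak} of $a$ if $k_i(a)>0$. The numbers $k_i=d_i-d_{i-1}$ sum to zero and determine $a$ modulo $\Z\delta$. Hence $a$ has a peak if and only if $a\notin\Z\delta$.

\section{Axioms and Functional Equations}\label{secfe}

Suppose that for each $q$ we have complex weights $H(f)$ on tuples $f=(f_0,\ldots,f_n)$. We apply $\deg$ and $\ord_p$ to tuples coordinatewise, and write $p^a=(p^{a_0},\ldots,p^{a_n})$. Set
\[
c_a(q)=\sum_{\deg f=a}H(f),\qquad Z(x)=\sum_{a\in\N^I}c_a(q)x^a.
\]

\begin{axiom}[Twisted Multiplicativity]\label{ax1}
If $f_0\cdots f_n$ is prime to $g_0\cdots g_n$, then
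$H(fg)=H(f)H(g)\prod_{i\in I}\res{f_i}{g_{i+1}}\res{g_i}{f_{i+1}}$.
\end{axiom}
\begin{axiom}[Local-to-Global Principle]
Each $c_a(q)$ is a polynomial in $q$ of degree at most $|a|$, and $H(p^a)=|p|^{|a|}c_a(|p|^{-1})$.
\end{axiom}
\begin{axiom}[Dominance Principle]
If $|a|\geq2$, every term of $c_a(q)$ has degree greater than $(|a|+1)/2$.
\end{axiom}
\begin{axiom}[Initial Conditions]\label{ax4}
If at most one $f_i$ differs from $1$, then $H(f)=1$. Also $c_{ke_i}(q)=q^k$ for $k\geq0$.
\end{axiom}

Let $\sigma_i$ replace $x_i$ by $q^{-1}x_i^{-1}$ and $x_{i\pm1}$ by $q^{1/2}x_ix_{i\pm1}$. For fixed $i$, the subscripts ``even'' and ``odd'' select the terms of a series according to the parity of $m_i(a)$. These are its even and odd parts under the simultaneous change of sign of $x_{i-1}$ and $x_{i+1}$.

\begin{theorem}[Whitehead]\label{main}
Let $n\geq2$. Exactly one system of weights satisfies Axioms \ref{ax1}--\ref{ax4}. For each $q$, its series $Z$ converges near the origin and continues meromorphically to $|x_0\cdots x_n|<q^{-(n+1)/2}$. There it satisfies, for every $i$,
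\begin{equation}\label{Zfe}
Z_{\rm odd}(\sigma_ix)=q^{1/2}x_iZ_{\rm odd}(x),\qquad
(1-x_i^{-1})Z_{\rm even}(\sigma_ix)=(1-qx_i)Z_{\rm even}(x).
\end{equation}
The $\sigma_i$ generate a group isomorphic to the affine Weyl group of $\tilde{A}_n$.
\end{theorem}

The last sentence is immediate: in the variables $\sqrt q\,x_j$, the map $\sigma_i$ acts on exponents by $s_i$. We work in these variables from now on. With $v$ an indeterminate, put
\[
F_a(v)=v^{-|a|}c_a(v^2),\qquad F(x;v)=\sum_aF_a(v)x^a,\qquad\text{so that}\quad Z(x)=F(\sqrt q\,x;\sqrt q).
\]
For any $G\in\C[v][[x]]$ with $G_0=1$, the unique twisted multiplicative function with value $G_a(|p|^{-1/2})$ at $p^a$ is
\begin{equation}\label{hdef}
h_G(f)=\prod_pG_{\ord_pf}(|p|^{-1/2})\cdot\prod_{i\in I}\prod_{p\neq p'}\res{p}{p'}^{\ord_pf_i\,\cdot\,\ord_{p'}f_{i+1}},
\end{equation}
where the pairs $(p,p')$ are ordered. Let $G^{[q]}=\sum_fh_G(f)x^{\deg f}\in\C[[x]]$. The axioms say precisely that $H(f)=q^{|\deg f|/2}h_F(f)$ and that
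\begin{enumerate}
\item[(A)] $F_a\in\C[v]\cap v^{|a|}\C[v^{-2}]$, and $v^2$ divides $F_a$ if $|a|\geq2$;
\item[(B)] $F^{[q]}_a=F_a(\sqrt q)$ for every $q$;
\item[(C)] $F_{ke_i}=v^k$.
\end{enumerate}

Next we express the functional equations formally, with $v$ either an indeterminate or $\sqrt q$. Let $J\subset I$ be a set of pairwise nonadjacent nodes, with complement $K$. For $\alpha\in\N^K$, the \emph{block} $G^\alpha$ is the coefficient of $x_K^\alpha$ in $G$, a series in the variables $x_J$. For $i\in J$ the number $m_i$ depends only on $\alpha$. We call $G$ \emph{$J$-invariant} if every block has the form
\begin{equation}\label{block}
G^\alpha=P^\alpha(x_J)\prod_{i\in J,\ m_i(\alpha)\text{ even}}(1-vx_i)^{-1},
\end{equation}
where the polynomial $P^\alpha$ is palindromic of degree $2\lfloor m_i(\alpha)/2\rfloor$ in each $x_i$. Equivalently, for all $i\in J$ and $a\in\Z^I$,
\begin{equation}\label{rec}
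G_a=\begin{cases}
vG_{a-e_i}+G_{s_ia}-vG_{s_ia-e_i}&\text{if $m_i(a)$ is even,}\\
G_{s_ia-e_i}&\text{if $m_i(a)$ is odd.}
\end{cases}
\end{equation}
By symmetry it is enough to impose \eqref{rec} when $i$ is a peak of $a\in\N^I$, and then all indices on the right are less than $a$. The coefficients at indices with no peak in $J$ can be prescribed freely. Indeed, they are related unitriangularly to the coefficients of the $P^\alpha$ in degrees $a_i\leq m_i/2$. We call $G$ \emph{invariant} if \eqref{rec} holds for all $i\in I$.

\begin{lemma}\label{rankone}
If $F$ and $G$ are invariant and $F_0=1$, then $G=Q(z)F$ for a power series $Q$.
\end{lemma}
\begin{proof}
Choose $Q$ term by term so that the coefficients of $G-Q(z)F$ vanish on $\N\delta$. This difference is invariant, since the relations are unchanged by translation by $\delta$. Every other index has a peak, so the difference vanishes by induction.
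\end{proof}

\begin{prop}\label{global}
If $G\in\C[v][[x]]$ is $J$-invariant and $G_0=1$, then $G^{[q]}$ is $J$-invariant with $v=\sqrt q$.
\end{prop}
\begin{proof}
Fix $f_K$. For $i\in J$, let $g_i$ be the squarefree part of $f_{i-1}f_{i+1}$. By reciprocity, the two edges at $i$ contribute $\prod_p\varepsilon_{p,i}^{\ord_pf_i}$ to \eqref{hdef}, where $\varepsilon_{p,i}=\res{p}{g_i/\gcd(p,g_i)}$. The edges that miss $J$ contribute a sign $\eta$ depending only on $f_K$. The sum over $f_J$ is therefore a product of blocks of $G$, one for each prime. The block at $p$ has a denominator in $x_i$ exactly when $p\nmid g_i$. Hence
\begin{equation}\label{euler}
\sum_{f_J}h_G(f)x_J^{\deg f_J}=\eta\prod_{i\in J}L(x_i/\sqrt q,\chi_{g_i})\prod_pP^{\ord_pf_K}\bigl((\varepsilon_{p,i}x_i^{\deg p})_{i\in J};|p|^{-1/2}\bigr).
\end{equation}
The last product is finite because $P^0=1$. A change of sign preserves palindromic polynomials of even degree, so this product is palindromic in $x_i$ of the even degree $\deg f_{i-1}f_{i+1}-\deg g_i$. By \eqref{Lfe}, the right side has the form \eqref{block} with $\alpha=\deg f_K$. Now sum over $f_K$.
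\end{proof}

We turn to convergence. A vector with $\|a\|=1$ has the form $e_S+l\delta$, with $S$ a nonempty proper interval of the cycle. These are the real roots. Each is either $\geq0$ or $\leq0$, and $s_i$ changes only one coordinate, so $s_i$ permutes the positive ones other than $e_i$. The product
\[
D=\prod_{a\geq0,\ \|a\|=1}(1-v^2x^{2a})
\]
and its power series converge absolutely for $|z|<1$.

\begin{prop}\label{converge}
Let $v=\sqrt q$, let $F\in\C[[x]]$ be invariant with $F_0=1$, and let $0<r<1$. There is a nonzero $Q\in\C[[z]]$ such that the power series $Q(z)DF$ converges absolutely on $\Omega_r=\{x\in\C^I:|z|<r^{2n+2}\}$.
\end{prop}
\begin{proof}
We first determine when a quotient $N/D$ is invariant. The series $D/(1-v^2x_i^2)$ and its inverse are fixed by $s_i$ and have only even exponents, so multiplication by either preserves $\{i\}$-invariance. Thus $N/D$ is $\{i\}$-invariant if and only if each block $N^\alpha(x_i)$ is $W$ times a palindromic polynomial of degree $2\lfloor m_i/2\rfloor$. Here $W=1+vx_i$ for even $m_i$, and $W=1-v^2x_i^2$ for odd $m_i$. As $v>1$, the polynomial $W$ is prime to its reversal $W^\vee$, which is $x_i+v$ or $x_i^2-v^2$. So the condition says that $N^\alpha$ is a polynomial with
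\begin{equation}\label{Nfe}
N^\alpha(x_i)=(W/W^\vee)\,x_i^{m_i+1}N^\alpha(1/x_i).
\end{equation}
Expand $W/W^\vee=\sum_{j\geq0}w_jx_i^{-j}$. The $w_j$ depend on the parity of $m_i$, and in both cases $|w_j|\leq v^{j+2}$. We conclude that $N/D$ is invariant if and only if
\begin{equation}\label{Nrec}
N_a=\sum_{j\geq0}w_jN_{a-(k_i(a)+j-1)e_i}\qquad\text{for all }i\in I,\ a\in\Z^I.
\end{equation}
(These relations force $N_a=0$ for $a_i>m_i(a)+1$, so they include polynomiality.)

Next we solve those relations in which $k_i(a)$ is large. Put $\phi(a)=2|a|-\frac12\sum_jd_j(a)^2$. Then $\phi(a)-\phi(a-ce_i)=c(c+2-k_i(a))$. So if $|N_b|\leq Cr^{-\phi(b)}$ for the indices $b$ on the right of \eqref{Nrec}, that side has absolute value at most
\begin{equation}\label{bound}
Cr^{-\phi(a)}\,\Sigma(k_i(a)),\qquad\text{where }\ \Sigma(k)=\sum_{j\geq0}v^{j+2}r^{(k+j-1)(j+1)}.
\end{equation}
The sum $\Sigma(k)$ is finite for every integer $k$ and tends to $0$ as $k\to+\infty$. Choose $k_0\geq2$ with $\Sigma(k)\leq1$ for $k\geq k_0$.

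Call $a$ \emph{central} if $k_i(a)<k_0$ for all $i$. Since the $k_i$ sum to zero and determine $a$ modulo $\Z\delta$, the central elements of $\N^I$ form finitely many disjoint rays $u+\N\delta$. For each noncentral $a$, select the relation \eqref{Nrec} with the least $i$ such that $k_i(a)\geq k_0$. It expresses $N_a$ through coefficients of smaller index. Let $B^u$ be the solution of the selected relations with coefficient $1$ at $u$ and $0$ at all other central indices. The selection commutes with translation by $\delta$, so the solutions of the selected relations are exactly the series
\begin{equation}\label{span}
N=\sum_u\psi_u(z)B^u,\qquad\psi_u\in\C[[z]],
\end{equation}
and $N$ determines the $\psi_u$.

Induction with \eqref{bound} gives $|B^u_a|\leq r^{\phi(u)-\phi(a)}$. Write $a=a'+l\delta$ with $\min_ja'_j=0$. Then
\[
|B^u_ax^a|\leq r^{\phi(u)}\cdot r^{-\phi(a')}|x^{a'}|\cdot\bigl(|z|/r^{2n+2}\bigr)^l,
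\]
and $-\phi(a')$ grows quadratically in $|a'|$. Hence $B^u$ converges absolutely on $\Omega_r$.

It remains to impose the other relations. Fix $i$ and $a$. Let $\Delta^u_{i,a}\in\C((z))$ have as its coefficient of $z^l$ the difference of the two sides of \eqref{Nrec} for $B^u$ at $a+l\delta$. By \eqref{bound} this coefficient is $O(r^{-(2n+2)l})$. So $\Delta^u_{i,a}$ lies in the fraction field $\mathcal K\subset\C((z))$ of the ring of holomorphic functions on $|z|<r^{2n+2}$. The series \eqref{span} satisfies all of \eqref{Nrec} if and only if
\[
\sum_u\psi_u\Delta^u_{i,a}=0\qquad\text{for all }i,a.
\]
This is a homogeneous linear system over $\mathcal K$ in finitely many unknowns. The series $DF$ gives a nonzero solution over $\C((z))$. Rank is unchanged by field extension, so there is a nonzero solution over $\mathcal K$, and we may clear its denominators. The resulting $N\neq0$ converges absolutely on $\Omega_r$, and $N/D=Q(z)F$ by Lemma \ref{rankone}.
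\end{proof}

\section{Existence and Uniqueness}\label{secexist}

For a Laurent polynomial $E$ put $E^*(v)=v^2E(1/v)$. Let $a\neq0$. Among the tuples of degree $a$, the $q$ tuples $p^a$ with $p$ linear contribute $F_a^*(\sqrt q)$ to $F^{[q]}_a$. Every other tuple has $\ord_pf<a$ for all $p$. The total contribution $E_a(q)$ of these others therefore depends only on the $F_b$ with $b<a$. Condition (B) at $a$ reads
\begin{equation}\label{key}
(F_a-F_a^*)(\sqrt q)=E_a(q)\qquad\text{for all }q.
\end{equation}

\begin{lemma}\label{unique}
Given $F_b$ for all $b<a$, at most one $F_a\in v^2\C[v]$ satisfies \eqref{key}. In particular the axioms have at most one solution.
\end{lemma}
\begin{proof}
Equation \eqref{key} determines the Laurent polynomial $F_a-F_a^*$. Since $F_a^*\in\C[v^{-1}]$, its part of degree at least $2$ is $F_a$. The coefficients with $|a|\leq1$ are fixed by (C).
\end{proof}

For existence we must show that $E_a$ is a Laurent polynomial in $\sqrt q$ which changes sign under $*$. When $a\in\N\delta$ this will come from a residue. From now on, $J$ and $K$ are the sets of odd and of even elements of $\{0,\ldots,n\}$. Let $\nu_j$ be the number of neighbors of $j\in K$ that lie in $J$. If $G$ is $J$-invariant, then $\prod_{i\in J}(1-vx_i)\,G$ has polynomial blocks. We define the residue $R_G(y)$ as its image under
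\begin{equation}\label{subst}
x_i\mapsto1/v\quad(i\in J),\qquad x_j\mapsto v^{\nu_j/2}y_j\quad(j\in K).
\end{equation}
The coefficient of $y^\alpha$ in $R_G$ is zero if $m_i(\alpha)$ is odd for some $i\in J$. Otherwise it is
\begin{equation}\label{rescoef}
v^{M(\alpha)}P^\alpha(1/v,\ldots,1/v)=v^{-M(\alpha)}P^\alpha(v,\ldots,v),\qquad M(\alpha)=\tfrac12\sum_{i\in J}m_i(\alpha).
\end{equation}

For a series $\gamma=\sum_{\alpha\neq0}\gamma_\alpha y^\alpha$ with $\gamma_\alpha=\sum_\beta\gamma_{\alpha,\beta}v^\beta\in\Z[v^{\pm1}]$, put
\[
\Exp\gamma=\prod_{\alpha,\beta}(1-v^\beta y^\alpha)^{-\gamma_{\alpha,\beta}}.
\]
Its coefficient of $y^\alpha$ is $\gamma_\alpha$ plus a quantity depending only on the $\gamma_{\alpha'}$ with $\alpha'<\alpha$. So each series over $\Z[v^{\pm1}]$ with constant term $1$ is $\Exp\gamma$ for a unique $\gamma$. We apply $*$ to $\gamma$ coefficientwise.

\begin{prop}\label{reseuler}
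Let $G\in\Z[v][[x]]$ be $J$-invariant with $G_0=1$, and write $R_G=\Exp\gamma$. Then $R_{G^{[q]}}$ is the value of $\Exp\gamma^*$ at $v=\sqrt q$.
\end{prop}
\begin{proof}
We claim that the contribution of $f_K$ to $R_{G^{[q]}}$ is $y^{\deg f_K}\prod_p(R_G)_{\ord_pf_K}(|p|^{-1/2})$. Use \eqref{euler}. If some $g_i\neq1$, then its L-function is a polynomial and the contribution is zero. So is the factor at any $p\mid g_i$.

Suppose all $g_i=1$. Then all $\varepsilon_{p,i}=1$ and the L-functions are $(1-\sqrt q\,x_i)^{-1}$. Moreover $\eta=1$. Indeed, the only edge that can miss $J$ joins $n$ to $0$, for $n$ even. In that case $f_n$ and $f_0$ have the same squarefree part, so the symbols for $(p,p')$ and $(p',p)$ cancel. Finally, $x_i=q^{-1/2}$ gives $x_i^{\deg p}=|p|^{-1/2}$, and $q^{M(\deg f_K)/2}=\prod_p|p|^{M(\ord_pf_K)/2}$. The claim follows by using the first expression in \eqref{rescoef} globally and the second at each prime.

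Summing over $f_K$ gives $R_{G^{[q]}}(y)=\prod_pR_G(y^{\deg p};|p|^{-1/2})$. By \eqref{zeta}, this product turns each factor $1-v^\beta y^\alpha$ into $1-q^{1-\beta/2}y^\alpha$.
\end{proof}

\begin{prop}\label{exist}
There is an invariant series $F\in\Z[v][[x]]$ satisfying {\rm(A)}, {\rm(B)} and {\rm(C)}.
\end{prop}
\begin{proof}
By induction on $|a|$ we construct $F_a\in\Z[v]$ satisfying (A), (B), and \eqref{rec} at every peak of $a$. Condition (C) then follows from \eqref{rec} with $m_i=0$. The values $F_0=1$ and $F_{e_i}=v$ start the induction, so let $|a|\geq2$.

For a set $J'$ of pairwise nonadjacent nodes, let the \emph{$J'$-extension} be the $J'$-invariant series $G$ whose free coefficients are $F_b$ for $b<a$ and zero otherwise. By the inductive hypothesis, $G_b=F_b$ and $G^{[q]}_b=G_b(\sqrt q)$ for all $b<a$. By Proposition \ref{global}, the difference
\[
X=G^{[q]}-G|_{v=\sqrt q}
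\]
is $J'$-invariant, and $X_b=0$ for $b<a$.

\emph{Case 1: $a$ has a peak $i$.} Take $J'=\{i\}$ and set $F_a=G_a$. Relation \eqref{rec} gives $X_a=0$, which is (B). It also gives $F_a\in\Z[v]\cap v^{|a|}\Z[v^{-2}]$. To see that $v^2\mid F_a$, consider $m=m_i(a)$. If $m=0$, then $F_a=vF_{a-e_i}$ with $a-e_i\neq0$. If $m=1$, then $F_a=0$. If $m\geq2$, every index $b\in\N^I$ in \eqref{rec} has $|b|\geq m\geq2$. Thus (A) holds. By Lemma \ref{unique}, every peak produces the same $F_a$, so \eqref{rec} holds at all peaks of $a$.

\emph{Case 2: $a=k\delta$.} There are no peaks. Take $J'=J$, so that $G_a=0$ and $X_a=E_a(q)$. Let $\kappa=(k,\ldots,k)\in\N^K$. The free coefficients in the blocks $X^\alpha$ with $\alpha\leq\kappa$ have indices $\leq a$. Hence $X^\alpha=0$ for $\alpha<\kappa$, and $X^\kappa=E_a(q)\prod_{i\in J}x_i^k/(1-\sqrt q\,x_i)$. So $R_X$ has coefficient $0$ at each $\alpha<\kappa$ and $E_a(q)$ at $\kappa$.

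Write $R_G=\Exp\gamma$. By Proposition \ref{reseuler}, $R_X$ is the value of $\Exp\gamma^*-\Exp\gamma$ at $v=\sqrt q$. As $q$ is arbitrary, $\gamma^*_\alpha=\gamma_\alpha$ for $\alpha<\kappa$, and therefore
\[
E_a(q)=E(\sqrt q),\qquad E=\gamma_\kappa^*-\gamma_\kappa\in\Z[v^{\pm1}].
\]
Let $F_a$ be the part of $E$ of degree at least $2$. Since $E^*=-E$, we have $F_a-F_a^*=E$, which is \eqref{key}.

For (A) it remains to show that $E\in v^{|a|}\Z[v^{-2}]$. By (A) for $b<a$, the sum $q^{|a|/2}E_a(q)$ consists of integers $q^{|a|/2}h_F(f)$. If $q>k$ is prime, the translations $t\mapsto t+c$ permute the tuples in this sum freely and preserve $h_F$. So $v^{|a|-2}E$ takes an integer value at $\sqrt q$ for infinitely many primes $q$. Its odd part must vanish, since $\sqrt q$ is irrational. Its part of negative degree then takes integer values tending to $0$, so it vanishes too. Thus $E\in v^{2-|a|}\Z[v^2]$, and $E=-E^*\in v^{|a|}\Z[v^{-2}]$.
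\end{proof}

From now on $F$ is this series and $R=R_F=\Exp\gamma$. By reciprocity the axioms are unchanged by rotations and reflections of the cycle, so by uniqueness $F$ is unchanged too. Condition (B) and Proposition \ref{reseuler} give
\begin{equation}\label{sym}
\gamma^*=\gamma.
\end{equation}

\section{Computing the Residue}\label{secres}

Arrange $K=\{0,2,4,\ldots\}$ in a cycle. An \emph{arc} $A$ is a sequence of one or more consecutive nodes of this cycle, read forward; it may wind around many times. Let $y^A$ be the product of the corresponding variables, and let $Y=\prod_{j\in K}y_j$. The following is Whitehead's residue formula in our notation.

\begin{prop}\label{formula}
If $n$ is odd, then
\[
\gamma=(1+v^2)\Bigl(\sum_{k\geq0}Y^{2k+1}+\sum_Ay^{2A}\Bigr).
\]
If $n$ is even, then $\gamma=\sum_Aw_Ay^{2A}$. Here $w_A$ is $1+v^2$, $v$ or $0$ according as neither, one or both of the conditions ``$A$ starts at $0$'' and ``$A$ ends at $n$'' hold.
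\end{prop}

We first show that this finishes the proof of the theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Existence and uniqueness are Proposition \ref{exist} and Lemma \ref{unique}. Fix $v=\sqrt q$ and $0<r<1$, and take $N=Q(z)DF$ from Proposition \ref{converge}. Write
\[
N=Q(z)\cdot D'\cdot\prod_{i\in J}(1-vx_i)F,\qquad D'=D\Big/\prod_{i\in J}(1-vx_i).
\]
All three factors have polynomial blocks, so we may apply \eqref{subst} with every $y_j$ equal to one variable $y$. This sends $z$ to $y^{|K|}$, and gives
\[
\hat N(y)=Q(y^{|K|})\,\hat D(y)\,R(y,\ldots,y).
\]
The images $\hat N$ and $\hat D$ of $N$ and $D'$ converge for $|y|^{|K|}<r^{2n+2}$, and $\hat D(0)=2^{|J|}\neq0$. There are $|K|$ arcs of each length, so by Proposition \ref{formula} the product $1/R(y,\ldots,y)$ is holomorphic for $|y|<1$. Hence $Q$ converges near $0$ and continues meromorphically to $|z|<r^{2n+2}$.

After cancelling the power of $z$ that divides $Q$, we see that $F=N/(QD)$ converges near the origin and continues meromorphically to $\Omega_r$. Summing \eqref{Nfe} over the blocks of each parity gives identities of holomorphic functions on $\Omega_r\cap\{x_i\neq0\}$. Divide them by $QD/(1-v^2x_i^2)$, which is fixed by $s_i$ and by the sign change of $x_{i\pm1}$. In the original variables the result is \eqref{Zfe}. Now let $r\to1$.
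\end{proof}

The proof of Proposition \ref{formula} begins with a lower bound for the powers of $v$ in $F$. Put $\theta(a)=\sum_{j\in I}a_ja_{j+1}$.

\begin{lemma}\label{val}
The polynomial $F_a$ is divisible by $v^{\|a\|}$, and by $v^{\|a\|+2}$ if $\theta(a)$ is odd.
\end{lemma}
\begin{proof}
For $a\in\N\delta$ this follows from (A). Otherwise apply \eqref{rec} at a peak $i$ and use induction. Changing $a_i$ by $c$ changes $\theta$ by $cm_i(a)$, which is even for every index in \eqref{rec}. In the even case, $\|s_ia\|=\|a\|$, and subtracting $e_i$ lowers the seminorm by at most $1$. In the odd case, $\|s_ia-e_i\|=\|a+e_i\|\geq\|a\|$, because the seminorm is convex in $a_i$ and symmetric about $m_i(a)/2<a_i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{formula}]
\emph{Leading terms.} Let $\lambda(a)=\sum_{i\in J}d_i(a)$, so that $\lambda(e_i)=1$ for $i\in J$. We have $\lambda(a)\leq\|a\|$, with equality exactly on the cone $\mathcal C$ where $d_i\geq0$ for $i\in J$ and $d_j\leq0$ for $j\in K$. Let $\Gamma\subset\Z^I$ be the subgroup where $m_i$ is even for all $i\in J$, and $\Gamma_0$ the subgroup where $m_i$ is even for all $i\in I$. Write $G|_\Gamma$ for the part of a series with exponents in $\Gamma$, and set
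\[
P=\prod_{i\in J}(1-vx_i)\cdot F|_\Gamma .
\]
By Lemma \ref{val}, $v^{-\lambda(a)}F_a$ and $v^{-\lambda(a)}P_a$ are polynomials. Let $\bar F_a$ and $\bar P_a$ be their constant terms. The series $\bar F$ is supported in $\mathcal C$. It is also supported in $\Gamma$: if $m_i(a)$ is odd for some $i\in J$, then $F_a=F_{s_i(a+e_i)}$ and $\|a+e_i\|>\lambda(a)$. Therefore
\begin{equation}\label{PF}
\bar P=\prod_{i\in J}(1-x_i)\cdot\bar F.
\end{equation}
Since $v\mid F_a$ for $a\neq0$, every nonconstant term of $\bar F$, and hence of $\bar P$, has $a\in\mathcal C$ and $\lambda(a)\geq1$.

\emph{A fixed point equation.} Let $s_J=\prod_{i\in J}s_i$, let $\omega$ be the rotation $(\omega a)_j=a_{j+1}$, and put $T=s_J\omega$. The map $T$ fixes each $d_i$ with $i\in J$ and permutes the other $d_j$. It therefore preserves $\lambda$ and $\mathcal C$. It also preserves $\Gamma_0$, which is the set where all $d_j$ have the same parity. Explicitly,
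\begin{equation}\label{Tformula}
Ta=\omega a+\sum_{i\in J}\bigl(d_i(a)-d_{i+1}(a)\bigr)e_i.
\end{equation}
On $\mathcal C$ this gives $Ta\geq\omega a$ and $|Ta|\geq|a|+\lambda(a)$. So $x^a\mapsto x^{Ta}$ is a ring endomorphism of the power series supported in $\mathcal C$, and $T^k\bar P\to1$ coefficientwise.

Let $a=Tb\in\Gamma$. The blocks of $P$ are palindromic, so
\[
P_a=P_{s_Ja}=\sum_{S\subset J}(-v)^{|S|}F_{s_J(a+e_S)}.
\]
By Lemma \ref{val}, the term indexed by $S$ lies in $v^{\lambda(a)+2|S|}\Z[v]$. The term with $S$ empty is $F_{\omega b}=F_b$. Hence $\bar P_{Tb}=\bar F_b$ whenever $Tb\in\Gamma$.

Now $b$ and $Tb$ both lie in $\Gamma$ exactly when $m_j(b)$ is even for all $j\in J\cup(J+1)$. This set omits at most one node and $\sum_jm_j$ is even, so the condition means $b\in\Gamma_0$. We conclude that $\bar P=T(\bar F|_{\Gamma_0})$. In particular $\bar P$ is supported in $\Gamma_0$. Then \eqref{PF} gives $\bar F|_{\Gamma_0}=U\bar P$, where
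\[
U=\Bigl(\prod_{i\in J}\frac1{1-x_i}\Bigr)\Big|_{\Gamma_0}
=\prod_{i\in J}\frac1{1-x_i^2}\cdot\begin{cases}1+x^{e_J}&n\text{ odd,}\\1&n\text{ even.}\end{cases}
\]
We have proved
\begin{equation}\label{fixed}
\bar P=T(U\bar P),\qquad\text{and so}\qquad\bar P=\prod_{k\geq1}T^kU.
\end{equation}

Consider a string $e_j+e_{j+1}+\cdots+e_i$, possibly winding around $I$, with $i\in J$ and $j-1\in K$. By \eqref{Tformula}, $T$ extends it backward by $e_{j-1}$, and also by $e_{j-2}$ if $j-2\in J$. So for $i\in J$, the $K$-coordinates of $T^ke_i$ are those of the arc of length $k$ that ends at $i-1$. As $i$ varies, $i-1$ runs through $K\setminus\{n\}$. Put $x_J=1$ and $x_K=y$ in \eqref{fixed}, and use $\prod_{k\geq1}(1+Y^k)=\prod_{k\geq0}(1-Y^{2k+1})^{-1}$. Then $\bar P$ becomes $\Exp\mu$, where
\begin{equation}\label{mu}
\mu=\sum_{A\text{ not ending at }n}y^{2A}+\begin{cases}\sum_{k\geq0}Y^{2k+1}&n\text{ odd,}\\0&n\text{ even.}\end{cases}
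\end{equation}
For odd $n$ the restriction on $A$ is vacuous.

\emph{Recovering the residue.} Let $\tau(\alpha)=\frac12\sum_{i\in J}(\alpha_{i-1}-\alpha_{i+1})$. This is $0$ for odd $n$ and $(\alpha_0-\alpha_n)/2$ for even $n$. It is an integer on the exponents of $R$, hence on those of $\gamma$. By \eqref{rescoef},
\[
R=\sum_{a\in\Gamma}v^{-\lambda(a)}P_a\cdot v^{\tau(a_K)}y^{a_K}.
\]
On $\Gamma$ we have $|a|-\lambda(a)\equiv\theta(a)\pmod2$, since both sides are congruent to $0$ for odd $n$ and to $a_0$ for even $n$. So for $a\in\Gamma$ the polynomial $v^{-\lambda(a)}F_a$ is either even in $v$, by (A), or divisible by $v^2$, by Lemma \ref{val}. It follows that $v^{-\lambda(a)}P_a\equiv\bar P_a\pmod{v^2}$.

Thus, after the rescaling $y^\alpha\mapsto v^{-\tau(\alpha)}y^\alpha$, the residue is $\Exp\mu$ times a series congruent to $1$ modulo $v^2$. By triangularity, such a series is $\Exp$ of a series divisible by $v^2$. Hence
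\[
\gamma_\alpha\in v^{\tau(\alpha)}\bigl(\mu_\alpha+v^2\Z[v]\bigr).
\]
By \eqref{sym}, the coefficients of $v^\beta$ and $v^{2-\beta}$ in $\gamma_\alpha$ agree. Therefore $\gamma_\alpha=(1+v^2)\mu_\alpha$ if $\tau(\alpha)=0$, $\gamma_\alpha=v\mu_\alpha$ if $\tau(\alpha)=1$, and $\gamma_\alpha=0$ if $\tau(\alpha)\geq2$. With \eqref{mu}, this settles odd $n$.

For even $n$, an arc that does not end at $n$ has $\tau(2A)=1$ if it starts at $0$, and $\tau(2A)=0$ otherwise. This gives the terms with $\tau\geq0$. The reflection $j\mapsto n-j$ preserves $R$ and changes the sign of $\tau$. So the remaining terms are $vy^{2A}$ for the arcs that end at $n$ and do not start at $0$.
\end{proof}

\end{document}
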